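\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}{\dim_{\mathrm{hyp}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Dimension in quasiconformal families of entire maps]{Hyperbolic
and Hausdorff dimension in quasiconformal families of entire maps with
logarithmic tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 37F10, 37F35, 30D05, 30C62.}

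\begin{abstract} We determine how the hyperbolic dimension and the
Hausdorff dimension of the Julia set can depend on the parameter in a
holomorphic family of hyperbolic entire maps from the class $\B$. The
first is greater than $1$ and its reciprocal is an infimum of harmonic
functions. The second is not smaller than the first and obeys Astala's
distortion inequality. We prove that, on compact sets of parameters,
there are no other restrictions. Moreover, every function with values
in $[1,2]$ that obeys Astala's inequality is the dimension of the
escaping set in a family of quasiconformally equivalent maps. This
answers a question of Rempe and Stallard in the negative.
\end{abstract}

\maketitle

Let $\B$ be the Eremenko--Lyubich class of transcendental entire maps
with a bounded set of singular values. If $f \in \B$ and $R$ is large,
then each component of $\{|f| > R\}$ is a logarithmic tract, that is,
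$f$ maps it onto $\{|z| > R\}$ as a universal covering. The Julia set
$J(f)$ contains the escaping set $I(f) = \{z: f^n(z) \to \infty\}$,
see \cite{EL}. The map $f$ is of \emph{disjoint type} if some bounded
Jordan domain compactly contains both its own image and the set of
singular values. Such maps are hyperbolic. Two entire maps $f, g$ are
\emph{quasiconformally equivalent} if $g \circ \varphi = \psi \circ f$
for some quasiconformal homeomorphisms $\varphi, \psi$ of $\C$. The
equivalence classes are the natural parameter spaces of transcendental
dynamics.

We write $\dim_H$ for the Hausdorff dimension. As in \cite{BKZ}, the
hyperbolic dimension $\hyp f$ is the supremum of $\dim_H X$ over the
compact invariant Cantor sets $X \subset J(f)$ on which $f$ is
expanding.

Suppose that $f_\lambda \in \B$ are hyperbolic maps depending
holomorphically on a parameter $\lambda$ in the unit disc $\D$, and
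that their Julia sets undergo a holomorphic motion which conjugates
the dynamics. Put $a(\lambda) = \hyp f_\lambda$ and
$d(\lambda) = \dim_H J(f_\lambda)$. Besides $a \le d \le 2$, three
restrictions on these functions are known. First, $a > 1$ by the
theorem of Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ}. Second,
\begin{equation} \label{eq:harm}
1/a \text{ is the pointwise infimum of a family of harmonic functions
on } \D.
\end{equation}
This is Ransford's argument \cite{Ra}: the dimension of an expanding
set is the supremum of the ratios of entropy to Lyapunov exponent of
its invariant measures (see \cite{PU}), and under the motion the
entropy is constant, while the exponent is harmonic. Third, Astala's
theorem \cite{As} gives
\begin{equation} \label{eq:astala}
\frac{1}{d(\lambda)} - \frac12 \le \tau(\lambda, \lambda')
\left(\frac{1}{d(\lambda')} - \frac12\right), \qquad
\tau(\lambda, \lambda') =
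\frac{|1 - \bar\lambda\lambda'| + |\lambda - \lambda'|}
{|1 - \bar\lambda\lambda'| - |\lambda - \lambda'|},
\end{equation}
for all $\lambda, \lambda' \in \D$. Our result says that, up to an
arbitrarily small shrinking of the disc, this list is complete.

\begin{thm*} Let $a, d: \D \to [1,2]$ be functions with $a \le d$
which satisfy \eqref{eq:harm} and \eqref{eq:astala}. Then there is a
holomorphic family $f_\lambda \in \B$, $\lambda \in \D$, of pairwise
quasiconformally equivalent entire maps with the following properties.
\begin{enumerate}
\item[(i)] $\dim_H I(\eps f_\lambda) = d(\lambda)$ for every
$\lambda \in \D$ and every $\eps > 0$.
\item[(ii)] Let $L \subset \D$ be a compact set on which $a > 1$. If
$\eps > 0$ is small enough, then for every $\lambda \in L$ the map
$\eps f_\lambda$ is of disjoint type and
\[
\hyp (\eps f_\lambda) = a(\lambda), \qquad
\dim_H J(\eps f_\lambda) = d(\lambda).
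\]
\end{enumerate}
\end{thm*}

Over a disc contained in $L$, the Julia sets in (ii) move
holomorphically (see \cite{Re1}), so these families are of the kind
considered above.

\begin{cor*} \
\begin{enumerate}
\item[(a)] For any $s, s' \in [1,2)$ there are quasiconformally
equivalent maps $f, g \in \B$ with $\dim_H I(f) = s$ and
$\dim_H I(g) = s'$.
\item[(b)] In a holomorphic family of quasiconformally equivalent maps
of disjoint type with constant hyperbolic dimension, the Hausdorff
dimension of the Julia set can have a strict local maximum. It can
also fail to be of class $C^1$ on every open set.
\item[(c)] For any $1 < s \le s' \le 2$ there is a map $f$ of disjoint
type with $\hyp f = s$ and $\dim_H J(f) = s'$.
\end{enumerate}
\end{cor*}

To see this, write $u = 1/d - 1/2$. For (a), take $a = 1$ and
$u = \min\big(\frac12, \Re\frac{1+\lambda}{1-\lambda}\big)$. For (b),
take $a = 4/3$ and $u = e^v/8$, where $v$ is an arbitrary
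$1$-Lipschitz function with $|v| \le 1/2$. For (c), take constants.

Rempe and Stallard \cite{RS} proved that affinely equivalent maps in
$\B$ have escaping sets of the same dimension, and asked whether this
remains true for quasiconformal equivalence. The question is suggested
by the rigidity theorem of \cite{Re1}, by which such maps are
conjugate near infinity. For maps of finite order the dimension is
always $2$ (see \cite{Ba}). Invariance was known to fail for
meromorphic maps with poles \cite{AC}, and for a different quantity,
the eventual hyperbolic dimension of entire maps \cite{DR}. Part (a)
answers the question as it was posed.

In hyperbolic families of rational maps the two dimensions coincide,
and are real analytic \cite{Ru} and subharmonic \cite{Ra} in the
parameter. The hyperbolic dimension of hyperbolic exponential maps is
also real analytic \cite{UZ}. Mayer and Zdunik \cite{MZ} found a
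family of disjoint type in which it is not. Their maps have finite
order, so that $d \equiv 2$. Among the constant pairs, Stallard
\cite{St} realized every value $d \in (1,2)$ in the class $\B$, and
Rempe-Gillen \cite{Re2} realized $a = 2$ by a hyperbolic map. The maps
constructed below have infinitely many tracts, and hence infinite
order. We prove nothing about maps with finitely many singular values;
for recent work on their escaping sets see \cite{FS}.

The proof combines three known tools. Entire maps with a prescribed
tract are produced by Cauchy integrals, as in \cite{St, RRRS, Re2}.
The dimension is changed by radial stretching of many small annuli, as
in the extremal examples of \cite{As} and in \cite{FRY}, where
\eqref{eq:harm} is shown to characterize the packing dimension of
holomorphically moving planar sets. The dimension is estimated in
logarithmic coordinates, as in \cite{BKZ, BCW}.

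The obstacle is that a deformation within a quasiconformal class has
to be pulled back from the range of the map, so it is the same on all
sheets. We build a map that behaves like a multiple of $1/z$ outside a
thin set containing its tracts. One sheet then covers nearly all of
the plane, and on this sheet the deformation can be chosen freely.
Each tract is very thin except for one small bulb, and the deformation
changes the sizes of the bulbs. Bulbs of one kind carry bounded orbits
and determine $a$. Bulbs of a second kind send points so far away that
they matter only for escaping orbits, and they determine $d$.

\medskip

We write $B(z,r)$ for an open disc. The symbols $\lesssim$ and
$\asymp$ denote estimates up to constant factors. These may depend on
the dilatation bound $K$ and on other data fixed in the statement at
hand, but never on the stage of the construction.

A $K$-quasiconformal map $\varphi$ of $\C$ is quasisymmetric, and
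\begin{equation} \label{eq:qs}
\Big(\frac{r'}{r}\Big)^{K} \lesssim
\frac{\diam \varphi(B(z',r'))}{\diam \varphi(B(z,r))} \lesssim
\Big(\frac{r'}{r}\Big)^{1/K} \quad\text{if } B(z',r') \subset B(z,r),
\end{equation}
see \cite{AIM}. We also need a classical estimate of
Teichm\"uller--Wittich type.

\begin{lem} \label{lem:qc} Let $\varphi$ be a $K$-quasiconformal map
of $\C$ with complex dilatation $\mu$, and let $0 < r < R$. If the
area integral of $|\mu(z)|/|z - z_0|^2$ over $\{r < |z - z_0| < R\}$
is at most $M$, then
\[
\frac{\diam \varphi(B(z_0,r))}{\diam \varphi(B(z_0,R))} \asymp
\frac{r}{R},
\]
with constants depending on $K$ and $M$. In particular, this holds if
$\{\mu \ne 0\} \cap B(z_0,s)$ has area at most $Mrs$ for
$r \le s \le R$.
\end{lem}
\begin{proof} Let $\ell = \log(R/r)$ and let $\ell'/2\pi$ be the
modulus of the image of the annulus. Apply the length--area inequality
to the radial segments and to the concentric circles. It shows that
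$\ell'/\ell$ and $\ell/\ell'$ do not exceed the mean of
$(1+|\mu|)/(1-|\mu|)$ over the annulus, taken with the weight
$|z-z_0|^{-2}$. This mean is $1 + O(M/\ell)$, so
$|\ell' - \ell| \lesssim 1$. By quasisymmetry, $e^{-\ell'}$ is
comparable to the ratio of the diameters. The last assertion follows
by summing over dyadic annuli.
\end{proof}

The next lemma provides the building blocks of our map.

\begin{lem} \label{lem:block} There is an absolute constant $A \ge 10$
with the following property. Let $T \subset \C$ be a domain containing
no disc of radius greater than $\pi$. Let $F$ map $T$ conformally onto
$\C \setminus (-\infty, 0]$, with $F^{-1}(\zeta) \to \infty$ as
$\zeta \to \infty$. Put $b = F^{-1}(1)$ and
\[
V = \{z \in T: |F(z)| > 1,\ |\arg F(z)| < 3\pi/4,\
\Re F(z) > -\log|F(z)|\}.
\]
Then there are an entire function $E$ and a number $\alpha \in \C$
such that
\[
|E - e^{F - A}| \le \frac{1}{100} \ \text{ on } V, \qquad
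|E(z)| \le \frac{1}{50(1 + |z - b|)} \ \text{ for } z \notin V,
\]
and $E(z) = \alpha/z + O(|z|^{-2})$ as $z \to \infty$ outside $V$. If
$T = \{|\Re z + 10| < \pi\}$ and $F(z) = e^{-i(z+10)}$, then
$\alpha \ne 0$.
\end{lem}
\begin{proof} Let $S^- \subset S \subset S^+$ be the sets
$\{|\zeta| > s,\ |\arg\zeta| < \theta\}$ with $(s,\theta)$ equal to
$(2, 5\pi/8)$, $(1, 3\pi/4)$ and $(1/2, 7\pi/8)$, respectively. Orient
$\Gamma^\pm = F^{-1}(\bd S^\pm)$ so that $F^{-1}(S^\pm)$ lies on the
right, and put
\[
I^\pm(z) = \frac{1}{2\pi i}\int_{\Gamma^\pm}
\frac{e^{F(\xi)}}{\xi - z}\, d\xi.
\]
By the Koebe theorem, on $F^{-1}(\overline{S^+})$ we have
$|d\xi| \lesssim |d\log F|$, and hence
$|\xi - b| \lesssim \log(2 + |F(\xi)|)$. On $\Gamma^\pm$ the function
$e^F$ decays exponentially in $|F|$, so the integrals converge.
Between the two curves $I^- = I^+ + e^F$, by the residue theorem. Thus
$I^-$ extends from the complement of $F^{-1}(\overline{S^-})$ to an
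entire function, which equals $I^+ + e^F$ on $F^{-1}(S^+)$. Let $E$ be
this function multiplied by $e^{-A}$.

We use $\Gamma^+$ for $z \in F^{-1}(S)$, and $\Gamma^-$ for all other
$z$. Then each point $\xi$ of the curve has a neighbourhood of
definite size in the coordinate $\log F$ which does not contain $z$.
By the one-quarter theorem, $|d\xi|/|\xi - z| \lesssim |d\log F|$.
Together with the identity
\[
\frac{1}{\xi - z} = -\frac{1}{z - b} + \frac{\xi - b}{z - b}\cdot
\frac{1}{\xi - z},
\]
this gives $|I^\pm(z)| \lesssim 1/(1 + |z - b|)$. Using the identity
twice, we get
\[
I^\pm(z) = -\frac{1}{2\pi i(z-b)}\int_{\Gamma^\pm} e^F d\xi +
O(|z-b|^{-2}),
\]
and the last integral is the same for both curves. On
$F^{-1}(S) \setminus V$ we have
$|e^F| \le 1/|F| \lesssim (1 + |z - b|)^{-2}$. All the constants are
absolute, so the estimates follow if $A$ is large. In the special
case, $\int e^F d\xi = i\int_{\bd S^+} e^\zeta\zeta^{-1} d\zeta$ has
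modulus $2\pi$.
\end{proof}

We denote the objects in the special case by $T_0, F_0, V_0, E_0$ and
$\alpha$.

\medskip

Let $a, d$ be as in the Theorem. We first encode them by harmonic
functions. By \eqref{eq:harm} and separability, there is a sequence
$(p_k)$ of non-negative harmonic functions, in which every term is
repeated infinitely often, such that
\begin{equation} \label{eq:p}
1/a - 1/2 = \inf_k p_k.
\end{equation}
In particular, $a$ is continuous, by the Harnack inequality.

Put $u = 1/d - 1/2$ and $L_l = \{|\lambda| \le 1 - 1/l\}$, and let
$(\lambda_l)$ be a dense sequence in $\D$. The function
$u(\lambda_l)/\tau(\cdot, \lambda_l)$ is the infimum of the
non-negative harmonic functions which take the value $u(\lambda_l)$ at
$\lambda_l$. So by compactness there is a finite family $\PP_l$ of
harmonic functions, each bounded below by $1/(2l)$, such that
$v_l = \min\PP_l$ differs from $u(\lambda_l)/\tau(\cdot, \lambda_l)$
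by at most $1/l$ on $L_l$. By \eqref{eq:astala}, $u$ is continuous and
$u(\lambda_l)/\tau(\cdot, \lambda_l) \le u$. Therefore
\begin{equation} \label{eq:v}
\limsup_{l \to \infty} v_l(\lambda) = 1/d(\lambda) - 1/2
\quad\text{for every } \lambda \in \D.
\end{equation}

The map is built in stages $k \ge k_1$, where $k_1$ is a large
absolute constant. The stages are grouped into blocks
$k_l \le k < k_{l+1}$, whose lengths will be fixed below. Let us
describe a stage $k$ of the $l$-th block. Put
\[
x_k = 4^k, \qquad D_k = B(x_k, x_k/4).
\]
Let $q_0 = p_k + 1/k$, and let $q_1, \ldots, q_{P-1}$ be the elements
of $\PP_l$. The stage depends on a large perfect square $n$ and a
small number $w > 0$. Set
\[
m = \lceil (\log n)^2 \rceil, \qquad h = \frac{x_k}{100\sqrt n},
\qquad \rho = \frac{h}{10P}.
\]
We usually suppress the dependence of $P, n, w, m, h, \rho$ on $k$.

For $0 \le j < P$, the $n$ points
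\[
x_k + h(s + is' + ij/P), \qquad s, s' \in \{0, \ldots, \sqrt n - 1\},
\]
are the \emph{centres} associated with $q_j$. For such a centre $c$ we
write $q_c = q_j$. We call $c$ \emph{slow} if $j = 0$ and \emph{fast}
otherwise. Put
\[
r_c(\lambda) = \rho\, n^{-q_c(\lambda)}, \qquad r_c = r_c(0), \qquad
B_c = B(c, r_c).
\]
Let $\kappa_c$ be the holomorphic function on $\D$ with
$\Re\kappa_c = q_c/q_c(0)$ and $\kappa_c(0) = 1$. Define a
homeomorphism $\Phi_{k,\lambda}$ of $\C$ by
\[
\Phi_{k,\lambda}(z) = c + (z - c)\Big(\frac{|z - c|}{\rho}
\Big)^{\kappa_c(\lambda) - 1} \quad\text{for } r_c \le |z - c| \le \rho,
\]
extended by a similarity to each $B_c$ and by the identity to the rest
of the plane. It maps $B_c$ onto $B(c, r_c(\lambda))$. On the annulus
around $c$ its complex dilatation is
\[
\frac{\kappa_c(\lambda) - 1}{\kappa_c(\lambda) + 1} \cdot
\frac{z - c}{\bar z - \bar c},
\]
which is holomorphic in $\lambda$ and has modulus at most $|\lambda|$,
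by the Schwarz lemma.

Put $b_c = c$ if $c$ is slow, and $b_c = c - 3r_c/4$ if $c$ is fast.
Let $\gamma_c$ be the path which runs from $b_c$ horizontally to the
right as far as a point $c + y_c$, and from there vertically upwards
to infinity. Within each column of centres we take the numbers $y_c$
equally spaced in $[h/3, 2h/3]$ and smaller for higher centres. Then
the paths are pairwise disjoint, and $\gamma_c$ avoids
$\overline{B(c',\rho)}$ for $c' \ne c$.

For $\lambda \in L_k$ and large $n$, the map $\Phi_{k,\lambda}$ is
$n^C$-Lipschitz, while the radii $r_c(\lambda)$ and the distances
between the paths are at least $n^{-C}$, with $C$ independent of $n$.
So we can fix $\beta$ such that, for $\sigma = n^{-\beta}$, all large
$n$ and all $\lambda \in L_k$:
\begin{itemize}
\item[(N1)] $10\sigma < r_c < 1$, the paths are at least $10\sigma$
apart, and the image under $\Phi_{k,\lambda}$ of their
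$\sigma$-neighbourhood meets $D_k$ in a set of area at most
$\min_c r_c(\lambda)^2$.
\end{itemize}
We choose $n$ so large that, in addition,
\begin{itemize}
\item[(N2)] $n \ge (2^k mP)^k$ and $m \ge k^2$;
\item[(N3)] $r_c(\lambda) \le h/k$ and
$\sum_{c' \ne c} r_{c'}(\lambda)^2/|c - c'|^2 \le 1$ for all $c$ and
$\lambda$, where $c'$ runs over the centres of the stage;
\item[(N4)] $\eta_k := nP(2x_k)^2\, 50^{-m} \le \sigma x_k^{-3}$.
\end{itemize}
Condition (N3) can be met because the functions $q_j$ have a positive
lower bound and $\sum_{c'} \rho^2/|c - c'|^2 \lesssim \log(nP)$.
Condition (N4) can be met because $50^{-m}$ decreases faster than any
power of $n$. Let $Y_k$ be the union of the annuli
$\{r_c \le |z - c| \le \rho\}$, with the $\sigma$-neighbourhood of the
paths removed.

For $w < \sigma/2$, let $T_c$ be the union of the \emph{bulb}
$B(c, r_c/2)$ and the $w$-neighbourhood of $\gamma_c$. Let $F_c$ map
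$T_c$ conformally onto $\C \setminus (-\infty, 0]$, with
$F_c(b_c) = 1$ and $F_c(\infty) = \infty$. Let $V_c$ and $E_c$ be
given by Lemma~\ref{lem:block}. For $j \ge 0$ put
\[
B_{c,j} = F_c^{-1}\big(\{2^j \le |\zeta| \le 2^{j+1},\
|\arg\zeta| \le 3\pi/4\}\big).
\]
We use this notation also for $c = 0$. By the Koebe theorem,
$\diam B_{c,j} \lesssim 1$, and
\begin{equation} \label{eq:slow}
B_{c,j} \subset B(c, C(j+1)r_c) \quad\text{if $c$ is slow},
\end{equation}
with an absolute constant $C$.

Suppose that $c$ is fast. Then $\dist(b_c, \bd T_c) = w$, so
$\diam B_{c,j} \to 0$ as $w \to 0$ for each fixed $j$. The geodesic
$F_c^{-1}([1,\infty))$ crosses the vertical diameter of the bulb at
some point $z_c$. Put $N_c = F_c(z_c)$. By the length--area principle
(see \cite[Chapter~4]{Po}), there is a crosscut of $T_c$ through $z_c$
of length $\lesssim \dist(z_c, \bd T_c)$ which separates $b_c$ from
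$\infty$. It meets $\gamma_c$, so
$|z_c - c| \lesssim \dist(z_c, \bd T_c)$. Hence
$\dist(z_c, \bd T_c) \asymp r_c$, that is,
\begin{equation} \label{eq:fast}
N_c\,|(F_c^{-1})'(N_c)| \asymp r_c \quad\text{if $c$ is fast}.
\end{equation}
Also $N_c \to \infty$ as $w \to 0$. We choose $w$ so small that
\begin{itemize}
\item[(W1)] $nP(x_k/\sigma)^2 w^{1/k} \le 2^{-k}$;
\item[(W2)] $N_c \ge k^2$ for every fast centre $c$ of the stage, and
\[
\sum_{c \text{ fast}}\ \sum_{j \ge 0} m(j+1)^2\, 2^{-j/k}
\min(1, \diam B_{c,j})^{1/k} \le 2^{-k}.
\]
\end{itemize}
This completes the stage. We put $m_c = m$ for its centres and
$H_k = \sum_c E_c^{m}$.

It remains to fix the blocks. When the stages $k < k_l$ have been
constructed, let
\[
M_l = l + \max\Big\{\Big|E_0(z) + \sum_{k < k_l} H_k(z)\Big|:
|z| \le x_{k_l}/2\Big\},
\]
and choose $k_{l+1} > k_l$ with
\begin{equation} \label{eq:blocks}
x_{k_{l+1}} > 2e^{M_l}.
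\end{equation}

Now define
\[
f = E_0 + \sum_{k \ge k_1} H_k = \sum_c E_c^{m_c}.
\]
From here on $c$ ranges over the centres of all the stages and the
index $0$, with $m_0 = 1$. The domains $T_c$ are pairwise disjoint and
avoid $B(0,6)$. Those of stage $k$ lie in the strip
$|\Re z - x_k| < x_k/50$. For a centre $c$ of stage $k$,
Lemma~\ref{lem:block} gives
\begin{equation} \label{eq:small}
|E_c(z)^m| \le \frac{\eta_k}{nP\,(1 + |z|)^2} \quad\text{for }
z \notin V_c.
\end{equation}
So $f$ is entire, and $|f| \le M_l$ on $\{|z| \le x_{k_l}/2\}$.
Moreover, $|f - E_c^{m_c}| \le 1/10$ on $V_c$, and
\begin{equation} \label{eq:1/z}
|f(z)| \le 1/10, \qquad f(z) = \alpha/z + O(|z|^{-2})
\qquad\text{for } z \notin \bigcup_c V_c,
\end{equation}
with an absolute constant in the error term. The following lemma is
the reason for including the term $E_0$. Let $Y = \bigcup_k Y_k$.

\begin{lem} \label{lem:inj} There is an absolute constant $R_1$ such
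that, if $y \in Y$, $z \notin \bigcup_c V_c$, $|z| \ge R_1$ and
$f(z) = f(y)$, then $z = y$. Moreover, $f' \ne 0$ on $Y$.
\end{lem}
\begin{proof} Let $y \in Y_k$. If $R_1$ is large, then \eqref{eq:1/z}
gives $z = y + O(1)$, so $z \in B(x_k, x_k/8)$. On $D_k$ the function
$g = f - H_k$ equals $\alpha/z + O(|z|^{-2})$. Since $k_1$ is large,
it follows that
\[
\Re\big(-x_k^2\, g'/\alpha\big) \ge 1/2 \quad\text{on } B(x_k, x_k/8).
\]
By \eqref{eq:small}, $|g(z) - g(y)| \le 2\eta_k$. So (N4) gives
$|z - y| \lesssim \sigma/x_k$, and hence $z \in B(y, \sigma/4)$. The
disc $B(y, \sigma/2)$ meets none of the domains $T_c$. Therefore
$|H_k'| \le 4\eta_k/\sigma \le 4x_k^{-3}$ on $B(y, \sigma/4)$. Thus
$\Re(-f'/\alpha) > 0$ on this disc, and $f$ is injective there.
\end{proof}

We may assume that $x_{k_1} > 10R_1$. Let $\mu_\lambda$ be the
Beltrami coefficient on $Y$ which agrees on each $Y_k$ with the
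dilatation of $\Phi_{k,\lambda}$. By Lemma~\ref{lem:inj}, we can
define $\nu_\lambda = f_*\mu_\lambda$ on $f(Y)$ and $\nu_\lambda = 0$
elsewhere. Let $\psi_\lambda(z) = z + O(1/z)$ be the quasiconformal
map with dilatation $\nu_\lambda$. Let $\varphi_\lambda$ be the
quasiconformal map with dilatation $f^*\nu_\lambda$ which fixes $0$
and $1$. Then
\[
f_\lambda = \psi_\lambda \circ f \circ \varphi_\lambda^{-1}
\]
are pairwise quasiconformally equivalent entire maps, and they depend
holomorphically on $\lambda$ (see \cite{BF}). This is the family of
the Theorem.

From now on $\lambda$ lies in a fixed compact subset of $\D$. So
$\varphi = \varphi_\lambda$ is $K$-quasiconformal with a fixed $K$,
and $\lambda \in L_k$ for all large $k$. If $z \in V_c$ and
$\Re F_c(z) > A + 1$, then $|f(z)| > 1$. Hence, by
Lemma~\ref{lem:inj}, the dilatation of $\varphi$ equals $\mu_\lambda$
on $Y$ and vanishes outside
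\begin{equation} \label{eq:supp}
Y \cup B(0,R_1) \cup \bigcup_c \{z \in V_c: \Re F_c(z) \le A + 1\}.
\end{equation}

\begin{lem} \label{lem:tracts} The map $f_\lambda$ belongs to $\B$.
The components of $\{|f_\lambda| > e^2\}$ are the images of conformal
maps $\Psi_c: \{\Re\omega > 2\} \to \varphi(V_c)$, one for each $c$,
with $f_\lambda \circ \Psi_c = \exp$. The function
$\zeta_c = F_c \circ \varphi^{-1} \circ \Psi_c$ is holomorphic, and
\[
|\zeta_c(\omega) - A - \omega/m_c| \le 1/2, \qquad
|\zeta_c'(\omega)| \asymp 1/m_c \qquad\text{for } \Re\omega > 3.
\]
\end{lem}
\begin{proof} Outside the sets $\{|E_c| > 1\}$ we have $|f| < e$, and
$\{|E_c| > 1\} \subset \{\Re F_c > A - 1\}$. On the latter set a
branch $\theta$ of $\log E_c$ differs from $F_c - A$ by at most
$0.03$. By the Rouch\'e theorem, $\theta$ takes each value in
$\{\Re\theta > -1/2\}$ exactly once. Where $\Re\theta > 0$, a branch
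of $\log f$ differs from $m_c\theta$ by at most $0.11$, so it takes
each value with real part greater than $1$ exactly once. Finally,
$\psi_\lambda$ is conformal on $\{|z| > 1/10\}$. By the area theorem,
$\psi_\lambda^{-1}(e^\omega) = e^{\omega'}$ for $\Re\omega > 2$, where
$\omega'$ is a univalent function of $\omega$ and
$|\omega' - \omega| \le 0.1$. Composing these three changes of
variable with $\varphi \circ F_c^{-1}$, we obtain $\Psi_c$ and the
first estimate. The second one follows from the Cauchy estimates,
applied to each of the three.
\end{proof}

For a set $Z$ we write
\[
\delta(Z) = \frac{\diam\varphi(Z)}{\dist(0, \varphi(Z))}.
\]
When this number is small, it is comparable to the diameter of
$\varphi(Z)$ in the logarithmic coordinate. The next two lemmas show
that the bulbs are deformed as intended, and that the rest of the
tracts is negligible in every dimension greater than $1$.

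\begin{lem} \label{lem:bulbs} If $c \ne c'$ are centres of stage $k$
and $\lambda \in L_k$, then
\[
\delta(B_c) \asymp \frac{r_c(\lambda)}{x_k} \asymp
\frac{n^{-1/2 - q_c(\lambda)}}{P}, \qquad
\frac{|\varphi(c) - \varphi(c')|}{|\varphi(x_k)|} \asymp
\frac{|c - c'|}{x_k}.
\]
\end{lem}
\begin{proof} The map $\chi = \varphi \circ \Phi_{k,\lambda}^{-1}$ is
$K^2$-quasiconformal. By \eqref{eq:supp}, its dilatation in $D_k$
vanishes outside the discs $B(c', r_{c'}(\lambda))$ and the set whose
area is estimated in (N1). By (N1) and (N3), the integral in
Lemma~\ref{lem:qc} over $\{r_c(\lambda) < |z - c| < x_k/8\}$ is
bounded by an absolute constant. Hence
\[
\diam\chi(B(c,s)) \asymp \frac{s}{x_k}\diam\varphi(B(c, x_k/8))
\asymp \frac{s}{x_k}\,|\varphi(x_k)|
\]
for $r_c(\lambda) \le s \le x_k/8$. By quasisymmetry,
$|\varphi| \asymp |\varphi(x_k)|$ on $D_k$. Since $\Phi_{k,\lambda}$
fixes the centres, it remains to take $s = r_c(\lambda)$ and
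$s = |c - c'|$.
\end{proof}

\begin{lem} \label{lem:tubes} The set
$V_0 \cup \bigcup_{c \ne 0} (T_c \setminus B_c)$ can be covered by a
family of discs $Z$ such that $\sum \delta(Z)^t < \infty$ for every
$t \in (1,2]$.
\end{lem}
\begin{proof} Let $|z| > 2R_1 + 20$ and $|\Re z| \le |z|/5$. Then
$B(z, |z|/2)$ meets neither $B(0,R_1)$ nor any $D_k$. By
\eqref{eq:supp} and (W1), the dilatation of $\varphi$ in this disc is
supported on vertical strips of bounded total width.
Lemma~\ref{lem:qc} gives $\delta(B(z,5)) \lesssim 1/|z|$, and this
takes care of $V_0$.

Let $c$ be a centre of stage $k$ and let $z \in \gamma_c$. The same
estimate gives $\delta(B(z,1)) \lesssim x_k/|z|$ if $|z| > 10x_k$, and
for smaller $|z|$ this is trivial. If $|z - c| \ge r_c - w$, then the
dilatation in $B(z,\sigma)$ is supported on the $w$-neighbourhood of
$\gamma_c$. Using Lemma~\ref{lem:qc} again, we get
\[
\delta(B(z,2w)) \lesssim \frac{w}{\sigma}\cdot\frac{x_k}{|z|}.
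\]
Cover $T_c \setminus B_c$ by such discs, with the points $z$ spaced by
$w$ along $\gamma_c$. Since
$\int_{\gamma_c} |z|^{-t}|dz| \lesssim 1$, stage $k$ contributes
$\lesssim nP(x_k/\sigma)^2 w^{t-1}$ to the sum. By (W1), this is at
most $2^{-k}$ for $k \ge 1/(t-1)$.
\end{proof}

We turn to the sum of the derivatives of the inverse branches in
logarithmic coordinates,
\[
\Lambda_t(\omega) = \sum_c \sum_{s \in \Z}
\left|\frac{\Psi_c'}{\Psi_c}(\omega + 2\pi i s)\right|^t.
\]

\begin{lem} \label{lem:sum} Let $t_0 > 1$. Then
$\Lambda_t(\omega) \to 0$ as $\Re\omega \to +\infty$, uniformly for
$\lambda$ in a compact set and $\max(t_0, a(\lambda)) \le t \le 2$.
\end{lem}
\begin{proof} Let $\Re\omega > 4$ and $\zeta = A + \omega/m_c$, and
define $j$ by $2^j \le |\zeta| < 2^{j+1}$. We claim that
\begin{equation} \label{eq:der}
\left|\frac{\Psi_c'(\omega)}{\Psi_c(\omega)}\right| \lesssim
(j+1)\,2^{-j}\,\delta(B_{c,j}).
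\end{equation}
By Lemma~\ref{lem:tracts} and the Cauchy estimate,
$|\Psi_c'(\omega)| \le \diam\varphi(F_c^{-1}(B(\zeta,2)))$. For
bounded $j$ the claim therefore follows by quasisymmetry. For large
$j$, put $z = F_c^{-1}(\zeta)$ and $\ell = |(F_c^{-1})'(\zeta)|$. The
map $F_c^{-1}$ has bounded distortion on $B(\zeta, 2^{j-1})$. By
\eqref{eq:supp} and the definition of $V_c$, the dilatation of
$\varphi$ in the image of this disc is supported where
$-(j+2) \le \Re F_c \le A + 1$. So Lemma~\ref{lem:qc} applies at $z$
with $r \asymp j\ell$ and $R \asymp 2^j\ell$, and gives
\eqref{eq:der}.

Among the points $\omega + 2\pi is$, the number of those with a given
$j$ is $\lesssim m_c2^j$, and there are none unless
$m_c2^{j+1} \ge \Re\omega$. Thus
\begin{equation} \label{eq:series}
\Lambda_t(\omega) \lesssim \sum_c\ \sum_{j:\ m_c2^{j+1} \ge \Re\omega}
m_c(j+1)^2\, 2^{-j(t-1)}\,\delta(B_{c,j})^t.
\end{equation}
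We have $\delta(B_{c,j}) \lesssim 1$, so for each fixed $c$ the inner
sum tends to $0$ uniformly. It suffices to show that, for large $k$,
stage $k$ contributes $\lesssim 2^{-k}$ to \eqref{eq:series}.

By \eqref{eq:qs},
$\delta(B_{c,j}) \lesssim \min(1, \diam B_{c,j})^{1/K}$. So for the
fast centres the required bound is (W2), as soon as $k \ge K$ and
$k \ge 1/(t_0 - 1)$. For a slow centre, \eqref{eq:qs} and
\eqref{eq:slow} give $\delta(B_{c,j}) \lesssim (j+1)^K\delta(B_c)$. By
Lemma~\ref{lem:bulbs}, \eqref{eq:p} and (N2), the slow centres
contribute
\begin{equation} \label{eq:slowsum}
\lesssim m\sum_{c \text{ slow}} \delta(B_c)^t \lesssim
m\,n^{1 - t(1/a(\lambda) + 1/k)} \le m\,n^{-1/k} \le 2^{-k}.
\end{equation}
This proves the lemma.
\end{proof}

Fix $\eps > 0$ and put $g = \eps f_\lambda$. In logarithmic
coordinates, the inverse branches of $g$ near infinity are the maps
\[
G_c(\omega) = \log\Psi_c(\omega - \log\eps),
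\]
pre- and post-composed with translations by multiples of $2\pi i$. For
$x > 4$ let
\[
J_x = \{z: |g^N(z)| \ge \eps e^{x+3} \text{ for all } N \ge 1\}.
\]

\begin{cor} \label{cor:cover} Suppose that $\Lambda_t(\omega) \le 1/2$
for $\Re\omega \ge x$. If $\delta(Z) \le 1/2$ and $N \ge 1$, then
$J_x \cap g^{-N}(\varphi(Z))$ can be covered by sets $U$ with
\[
\sum (\diam U)^t \lesssim 2^{-N}\delta(Z)^t,
\]
where the diameters are taken in the metric $|dz|/|z|$.
\end{cor}
\begin{proof} Choose $\omega_0$ with
$e^{\omega_0} \in \varphi(Z)$. Then
$\varphi(Z) \subset \exp B(\omega_0, 2\delta(Z))$. The inverse
branches are contractions on the half-plane
$\Re\omega \ge x + \log\eps$. So $B(\omega_0, 2)$ can be pulled back
univalently along the orbit of any point of the set in question, and
all the pullbacks but the last stay in this half-plane. By the chain
rule, the $t$-th powers of the derivatives of these pullbacks at
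$\omega_0$, counted modulo $2\pi i$, add up to at most $2^{-N}$. Now
apply the Koebe distortion theorem.
\end{proof}

We can now compute the dimension of the escaping set. For the upper
bound the point is that an escaping orbit cannot jump over a block.

\begin{prop} \label{prop:upper} $\dim_H I(g) \le d(\lambda)$.
\end{prop}
\begin{proof} We may assume that $d(\lambda) < 2$. Let
$d(\lambda) < t \le 2$. Then $t > a(\lambda) \ge 1$, so by
Lemma~\ref{lem:sum} there is $x$ as in Corollary~\ref{cor:cover}.
Every escaping point has an iterate in $J_x$, so it is enough to
estimate the dimension of $I(g) \cap J_x$.

Put
\[
W_l = \{z: x_{k_l}/2 < |z| < x_{k_{l+1}}/2\} \cap \bigcup_c V_c.
\]
If $|z| \le x_{k_l}/2$, then $|f(z)| \le M_l$, and so
\[
|\varphi^{-1} \circ g \circ \varphi(z)| =
|\varphi^{-1}(\eps\psi_\lambda(f(z)))| \lesssim M_l^K.
\]
For large $l$ the left-hand side is therefore smaller than
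$x_{k_{l+1}}/2$, by \eqref{eq:blocks}. Hence the orbit of each point
of $I(g) \cap J_x$ visits $\varphi(W_l)$ at a positive time, for all
sufficiently large $l$.

Cover $W_l$ by the discs $B_c$ of the $l$-th block and by those discs
from Lemma~\ref{lem:tubes} which meet it. The sum of $\delta(Z)^t$
over the latter tends to $0$ as $l \to \infty$. By \eqref{eq:slowsum},
so does the sum over the slow discs $B_c$. By \eqref{eq:v}, there is
$\vartheta > 0$ such that $1/2 + v_l(\lambda) \ge 1/t + \vartheta$ for
infinitely many $l$. For such $l$, if $l$ is large,
Lemma~\ref{lem:bulbs} and (N2) show that the fast discs of a stage $k$
of the block contribute $\lesssim Pn^{-\vartheta} \le 2^{-k}$.

So the sum of $\delta(Z)^t$ over the cover of $W_l$ tends to $0$ along
a subsequence. Summing the estimate of Corollary~\ref{cor:cover} over
$Z$ and $N$, we see that for each $l_0$ the points of $J_x$ whose
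orbits visit all the sets $\varphi(W_l)$, $l \ge l_0$, form a set of
$t$-dimensional Hausdorff measure zero.
\end{proof}

\begin{prop} \label{prop:lower} $\dim_H I(g) \ge d(\lambda)$.
\end{prop}
\begin{proof} Let $0 < t < d(\lambda)$. By \eqref{eq:v}, there is
$\vartheta > 0$ such that $1/2 + v_l(\lambda) \le 1/t - \vartheta$ for
all large $l$. In each stage of the $l$-th block, select the $n$ fast
centres associated with one function of $\PP_l$ whose value at
$\lambda$ is $v_l(\lambda)$. By Lemma~\ref{lem:bulbs}, (N2) and (N3),
for large $k$ they satisfy
\begin{equation} \label{eq:selected}
n^{-1/t} \lesssim \delta(B_c) \lesssim n^{-1/2}/k.
\end{equation}

For $X > 0$ put $Q(X) = B(X, X/4)$ and $Q'(X) = B(X, X/2)$. For a
selected centre $c$ let $X_c = m_cN_c$. By Lemma~\ref{lem:tracts},
\eqref{eq:fast} and the Koebe theorem, the map
$\omega \mapsto \varphi^{-1}(\Psi_c(\omega - \log\eps))$ sends
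$Q'(X_c)$ into a disc $B(c, Cr_c)$, and sends $Q(X_c)$ onto a set of
diameter $\asymp r_c$. So the \emph{piece} $G_c(Q(X_c))$ has diameter
$\asymp \delta(B_c)$, and $G_c(Q'(X_c))$ lies within distance
$\lesssim \delta(B_c)$ of a value of $\log\varphi(c)$.

Given a value of $\log\varphi(x_k)$, translate the $n$ pieces of stage
$k$ by multiples of $2\pi i$ so that they lie within a bounded
distance of it. We call the result a \emph{cluster}. By
Lemma~\ref{lem:bulbs} and \eqref{eq:selected}, the distances between
the pieces of a cluster are $\gtrsim n^{-1/2}$.

The numbers $\log|\varphi(x_k)|$ tend to $+\infty$ and have bounded
increments, by quasisymmetry. So for large $X$ we can choose
$\asymp X^2$ clusters in $B(X, X/8)$, at distance at least $1$ from
one another. Their stages satisfy $k \gtrsim X$, so
$X_c \ge k^2 \ge 2X$. Distribute a unit mass equally among these
clusters, and within each cluster equally among its pieces. By
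\eqref{eq:selected}, the mass of a piece $U$ satisfies
\begin{equation} \label{eq:mass1}
\operatorname{mass}(U) \asymp \frac{1}{nX^2} \lesssim
X^{t-2}\Big(\frac{\diam U}{X}\Big)^t.
\end{equation}
Suppose that a set of diameter $s$ meets at least two pieces. If
$s \ge 1$, it meets $\lesssim s^2$ clusters. If $s < 1$, it meets one
cluster, $s \gtrsim n^{-1/2}$, and it meets $\lesssim ns^2$ pieces. In
both cases
\begin{equation} \label{eq:mass2}
\text{the pieces which it meets have total mass} \lesssim (s/X)^2.
\end{equation}

Start with $Q(X_0)$ for a large $X_0$. Repeat the construction in each
disc $Q(X_c)$, pull the result back to the corresponding piece, and
continue. We obtain a nested family of cylinders, a Cantor set
$\mathcal C$ and a probability measure on it. Each cylinder is the
image of some $Q(X)$ under a map which is univalent on $Q'(X)$, and so
has uniformly bounded distortion. Since $t < 2$ and $X_0$ is large,
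\eqref{eq:mass1} shows that the ratio of the mass of a cylinder to the
$t$-th power of its diameter decreases from each generation to the
next.

Let $B$ be a disc of radius $r$ centred in $\mathcal C$, and let $U$
be the smallest cylinder containing $B \cap \mathcal C$. By
\eqref{eq:mass2} and bounded distortion, the mass of $B$ is
\[
\lesssim \operatorname{mass}(U)\min\Big(1, \frac{r}{\diam U}\Big)^2
\lesssim r^t.
\]
Hence $\dim_H\mathcal C \ge t$. The numbers $X$ at least double at
each step, so $\exp\mathcal C \subset I(g)$.
\end{proof}

The slow bulbs give the lower bound for the hyperbolic dimension.

\begin{prop} \label{prop:hyp} $\hyp g \ge a(\lambda)$.
\end{prop}
\begin{proof} Let $0 < t < a(\lambda)$. By \eqref{eq:p}, there are
$\vartheta > 0$ and arbitrarily large $k$ with
$1/2 + p_k(\lambda) + 1/k \le 1/t - \vartheta$. For such $k$, let
$\omega_k$ be the principal value of $\log\varphi(x_k)$, so that
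$|\omega_k| \lesssim k$. Let $Q = B(\omega_k, C)$, where $C$ is a
constant so large that $B(\omega_k, C/2)$ contains a value of
$\log\varphi(c)$ for each centre $c$ of the stage.

Let $c$ be slow. Since $m \ge k^2$, Lemma~\ref{lem:tracts} shows that
$\zeta_c(\omega - \log\eps) \in B(A,1)$ for
$\omega \in B(\omega_k, 2C)$, and that $|\zeta_c'| \asymp 1/m$ there.
On $B(A,1)$ we have $|F_c^{-1} - c| \lesssim r_c$ and
$|(F_c^{-1})'| \asymp r_c$, because $F_c(c) = 1$. So, for a suitable
branch of the logarithm, $G_c(\overline Q) \subset Q$. By
\eqref{eq:qs} and the Koebe theorem,
\[
m^{-K}\delta(B_c) \lesssim |G_c'| \lesssim \delta(B_c)
\quad\text{on } Q.
\]
The sets $\exp G_c(\overline Q)$ are small and lie in different
tracts. Hence the $n$ maps $G_c$ form a conformal iterated function
system with disjoint images, and $\exp$ sends its limit set
homeomorphically onto an invariant expanding Cantor set in $J(g)$. By
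Lemma~\ref{lem:bulbs} and (N2),
\[
\sum_{c \text{ slow}} \inf_Q |G_c'|^t \gtrsim
\big(n^{\vartheta}m^{-K}P^{-1}\big)^t \to \infty
\]
as $k \to \infty$ along our sequence. So for large $k$ the pressure at
the exponent $t$ is positive. By Bowen's formula (see \cite{PU}), the
limit set has dimension greater than $t$.
\end{proof}

\begin{proof}[Proof of the Theorem] Part (i) follows from
Propositions~\ref{prop:upper} and~\ref{prop:lower}.

Let $L$ be as in (ii). Since $a$ is continuous, $\min_L a > 1$. By
Lemma~\ref{lem:sum}, there is $x > 4$ such that
$\Lambda_{a(\lambda)}(\omega) \le 1/2$ for $\Re\omega \ge x$ and all
$\lambda \in L$. The sets $V_c$ avoid $B(0,6)$, so there is $r_0 > 0$
such that $|f_\lambda| \le e^2$ on $B(0,r_0)$ for all $\lambda \in L$.

Let $\eps < r_0e^{-x-3}$, $\lambda \in L$ and $g = \eps f_\lambda$.
The singular values of $g$ and the image of $B(0,r_0)$ lie in
$\overline{B(0, \eps e^2)} \subset B(0,r_0)$. So $g$ is of disjoint
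type, $B(0,r_0)$ is contained in the Fatou set, and
$J(g) \subset J_x$.

The orbit of a point of $J(g) \setminus I(g)$ returns infinitely often
to a compact subset of $\C \setminus \{0\}$. Hence it returns
infinitely often to one of countably many fixed sets $\varphi(Z)$ with
$\delta(Z) \le 1/2$. Corollary~\ref{cor:cover} with $t = a(\lambda)$,
summed over $N \ge N_0$ with $N_0 \to \infty$, gives
\[
\dim_H(J(g) \setminus I(g)) \le a(\lambda).
\]
Compact invariant sets do not meet $I(g)$, so together with
Proposition~\ref{prop:hyp} this shows that $\hyp g = a(\lambda)$.
Finally, $I(g) \subset J(g)$ and $a(\lambda) \le d(\lambda)$, so
$\dim_H J(g) = d(\lambda)$ by (i).
\end{proof}

\end{document}
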